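# Homogenization of Stefan-type problems in ergodic media: general constitutive laws and space–time oscillations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frid, Silva and Versieux homogenized a doubly nonlinear Stefan-type problem in ergodic algebras. We extend their theorem to storage potentials with no growth condition and to maximal monotone fluxes of $p$-growth. We also weaken strict convexity and prove endpoint strong convergence and a corrector theorem. We then let the flux oscillate in time, at any speed. At the critical scaling, the cell problem contains the almost-everywhere derivative of the storage law. Latent heat does not enter it when the melting temperatures are fixed, but enters as a surface measure when the melting temperature varies smoothly in the cell.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $Q=\Omega\times(0,T)$. We study
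$$
\partial_tw_\varepsilon-\operatorname{div}q_\varepsilon=f_\varepsilon(x,t,u_\varepsilon),\qquad w_\varepsilon\in\partial\Psi_\varepsilon(x,u_\varepsilon),\qquad q_\varepsilon\in a_\varepsilon(x,t,u_\varepsilon,\nabla u_\varepsilon),\tag{1}
$$
with $u_\varepsilon=0$ on $\partial\Omega$ and $w_\varepsilon(0)=w^0_\varepsilon$.

**Known results.** Visintin [V] treated periodic coefficients. Frid, Silva and Versieux [FSV, Theorem 5.1] treated arbitrary ergodic algebras. They assume that $\Psi$ is strictly convex with two-sided quadratic growth, and that the flux is a gradient, Lipschitz in $\nabla u$ and Hölder in $u$. They obtain $u_\varepsilon\to u$ in $L^\lambda(Q)$ for $\lambda<2$. Nandakumaran and Visintin [NV] allow non-strictly convex $\Psi$ and maximal monotone fluxes. They require periodicity, at most quadratic growth, and a flux and source independent of $u$.

For fluxes oscillating in time, the scaling $(x/\varepsilon,t/\varepsilon)$ is considered in [NR], and random media with linear storage in [EP, CDS]. For nonlinear storage at the critical scaling $(x/\varepsilon,t/\varepsilon^2)$, the strongest results I know are those of Akagi and Oka, with correctors in [O]. They concern the periodic equation
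$$\partial_tw=\operatorname{div}\big(a(x/\varepsilon,t/\varepsilon^r)\nabla(|w|^{m-1}w)\big).\tag{2}$$
The cell problems are identified for $0<m<2$ in [AO1]. For $m\ge2$, [AO2] requires $w^0\ge0$. For $m\ge3$ it also requires an integrability condition forcing $w^0>0$ almost everywhere.

**New results.**

* Theorem 1 strengthens [FSV, Theorem 5.1]. The potential has no growth condition and need not be strictly convex. The flux may be multivalued and non-variational, with any growth exponent $p\in(1,\infty)$. In the setting of [FSV], convergence improves to $L^2(Q)$, and to $L^2(0,T;L^{2n/(n-2)})$ if $n\ge3$.
* Theorem 2 treats every time scale, for nonlinear fluxes and oscillating storage laws that may have jumps and singular parts. Periodicity is not needed. For (2), it covers all $m>0$ and all $w^0\in L^{m+1}(\Omega)$.
* Theorem 3 identifies the surface term produced by an oscillating melting temperature.

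As in [FSV], the theorems concern arbitrary sequences of weak solutions and hold along subsequences. We do not address existence or uniqueness.

The main new step is in Section 5. The proofs in [AO1, AO2] use bounds on $\nabla w_\varepsilon$, which fail for the Stefan problem. We instead renormalize the equation near a compact set of temperatures on which the storage law is uniformly differentiable, and show that the remaining temperatures carry little energy.

## 2. Setting and results

Throughout, $\varepsilon\to0$ along a sequence, $\tau=\tau_\varepsilon\to0$, and $\varepsilon^2/\tau\to\kappa\in[0,\infty]$.

### Media and profiles

A *medium* is a compact metric space $Y$ with a continuous action $y\mapsto y+(z,s)$ of $\mathbb R^n\times\mathbb R$, an ergodic invariant probability measure with mean $\langle\cdot\rangle$, and a base point $y_0$. Give $X=Y\times\overline Q$ the product of this measure with Lebesgue measure on $Q$. With $\pi_\varepsilon(x,t)=(y_0+(x/\varepsilon,t/\tau),x,t)$, we require
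$$\int_Q\Phi\circ\pi_\varepsilon\to\int_X\Phi\qquad\text{for all }\Phi\in C(X).\tag{3}$$

The medium is *static* if time acts trivially. It is a *product* if $Y=K\times K'$ with a product measure, space acting on $K$ and time on $K'$.

The spectrum of a separable ergodic algebra on $\mathbb R^n$ is a static medium [AFS]. Its product with the spectrum of such an algebra on $\mathbb R$ is a product medium. In any compact ergodic system, (3) holds for almost every $y_0$ by the multiparameter ergodic theorem, so random media are included.

We write $\mathsf S_hg(y)=g(y+(0,h))$. Let $E_z$ and $E_s$ be the conditional expectations onto space-invariant and time-invariant functions. They commute, and $E_zE_s=\langle\cdot\rangle$. The operators $\nabla_z,\operatorname{div}_z,\operatorname{curl}_z$ are weak derivatives along the spatial action. Their test space $C^1_z(Y)$ consists of the continuous functions with continuous spatial derivatives. By truncation and mollification, it is dense in $\{\psi\in L^\lambda(Y):\nabla_z\psi\in L^p(Y)\}$ for finite $\lambda,p$.

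Let $g_\varepsilon(x,t,r)$ be Carathéodory functions with $\max_{|r|\le R}|g_\varepsilon|\in L^1(Q)$ for all $R$. They have the Carathéodory *profile* $g(y,x,t,r)$ if for all $R,\delta>0$ there is a continuous $\Phi$ on $X\times\mathbb R$ with
$$\int_X\max_{|r|\le R}|g-\Phi|+\limsup_\varepsilon\int_Q\max_{|r|\le R}|g_\varepsilon-\Phi(\pi_\varepsilon,r)|<\delta.$$
This is the Besicovitch interpretation of $g_\varepsilon=g(x/\varepsilon,t/\tau,x,t,r)$. It implies that $\max_{|r|\le R}|g_\varepsilon|$ is equi-integrable.

### Hypotheses

Fix $1<p<\infty$ and $0\le\gamma<p-1$.

**(H1)** The function $\Psi_\varepsilon(x,\cdot):\mathbb R\to\mathbb R$ is convex and vanishes at $0$. The family has a profile $\Psi(y,x,r)$ that is invariant under time shifts.

**(H2)** The maps $a_\varepsilon(x,t,r,\cdot)$ and $a(y,x,t,r,\cdot)$ are maximal monotone with domain $\mathbb R^n$. For each $\eta\in\mathbb Q^n$, some selection $\alpha^\eta_\varepsilon(x,t,r)\in a_\varepsilon(x,t,r,\eta)$ has a profile $\alpha^\eta\in a(\cdot,\eta)$. The family $f_\varepsilon$ has a profile $f$.

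**(H3)** There are $c,C>0$ and $g_\varepsilon\ge0$, with $g_\varepsilon^{p'}$ equi-integrable on $Q$, such that for $J\in a_\varepsilon(x,t,r,P)$,
$$J\cdot P\ge c|P|^p-g_\varepsilon^{p'},\qquad |J|\le C(|P|+|r|)^{p-1}+g_\varepsilon,\qquad |f_\varepsilon|\le C|r|^\gamma+g_\varepsilon.$$

**(H4)** We have $w^0_\varepsilon\rightharpoonup w^0$ in $L^1(\Omega)$ and $\sup_\varepsilon\int_\Omega\Psi^*_\varepsilon(x,w_\varepsilon^0)<\infty$.

A *solution* of (1) is a triple
$$(u_\varepsilon,w_\varepsilon,q_\varepsilon)\in L^p(0,T;W^{1,p}_0(\Omega))\times L^1(Q)\times L^{p'}(Q)^n$$
that satisfies the inclusions a.e. and $w_\varepsilon(t)=w_\varepsilon^0+\int_0^t(\operatorname{div}q_\varepsilon+F_\varepsilon)$ in $\mathcal D'(\Omega)$ for a.e. $t$. Here $F_\varepsilon=f_\varepsilon(x,t,u_\varepsilon)$.

Put $\bar\Psi=\langle\Psi\rangle$ and $\bar f=\langle f\rangle$. Let $T_M$ be truncation to $[-M,M]$, and set
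$$\Psi^*_{\varepsilon,M}(x,w)=\max_{|k|\le M}\big(kw-\Psi_\varepsilon(x,k)\big).$$
Define $\bar\Psi^*_M$ likewise. For the endpoint statements only, we assume that the initial energy does not concentrate:

**(N)** $\displaystyle\lim_{M\to\infty}\sup_\varepsilon\int_\Omega(\Psi_\varepsilon^*-\Psi^*_{\varepsilon,M})(x,w^0_\varepsilon)=0$.

### The cell problem

A pair $(\xi,\sigma)\in L^p(Y)^n\times L^{p'}(Y)^n$ is *admissible* if $\operatorname{curl}_z\xi=0$ and the relevant condition below holds.

* Static case (Theorem 1): $\operatorname{div}_z\sigma=0$.
* $\kappa=0$: $\operatorname{div}_z\sigma=0$ and $E_z\xi=\langle\xi\rangle$.
* $\kappa=\infty$: $\operatorname{div}_zE_s\sigma=0$ and $E_s\xi=\xi$.
* $0<\kappa<\infty$: for each rational $h>0$ there is $\phi_h\in L^2(Y)$ with
$$\nabla_z\phi_h=\mathsf S_h\xi-\xi,\qquad \kappa\mu\,\phi_h=\operatorname{div}_z\int_0^h\mathsf S_s\sigma\,ds.\tag{4}$$

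The positive, time-invariant capacity $\mu=\mu(\cdot,x,r)$ is specified in the theorems. In a periodic medium, (4) says that
$$\xi=\langle\xi\rangle+\nabla_z\phi,\qquad\kappa\mu\,\partial_s\phi=\operatorname{div}_z\sigma,$$
with $\phi_h=\mathsf S_h\phi-\phi$. We use increments because $\phi$ need not be stationary in general. Define
$$A(x,t,r,\eta)=\{\langle\sigma\rangle:\ (\xi,\sigma)\text{ admissible},\ \langle\xi\rangle=\eta,\ \sigma\in a(\cdot,x,t,r,\xi)\text{ a.e.}\}.$$

Lemma 4, applied to differences of admissible pairs, shows that $A$ is monotone in $\eta$. It also shows that $\xi$ is unique when $a$ is strictly monotone. Solvability of the cell problem at the values needed below is part of our conclusions.

### The theorems

**Theorem 1.** *Let the medium be static. Assume (H1)–(H4) and*

**(S)** *for a.e. $(y,x,t)$, on every interval where $\bar\Psi(x,\cdot)$ is affine, $r\mapsto a(y,x,t,r,\cdot)$ is constant and $r\mapsto\bar f(x,t,r)$ is nonincreasing.*

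*Then every sequence of solutions has a subsequence converging weakly in the solution space to a triple $(u,w,q)$ with the following properties.*

*(a) The limit solves*
$$\partial_tw-\operatorname{div}q=\bar f(x,t,u),\quad w\in\partial\bar\Psi(x,u),\quad q\in A(x,t,u,\nabla u),\quad w(0)=w^0.$$

*(b) If $\bar\Psi$ is strictly convex or $a$ is strictly monotone, then $u_\varepsilon\to u$ in $L^\lambda(Q)$ for $1\le\lambda<p$. If (N) also holds, then $u_\varepsilon\to u$ in $L^p(0,T;L^\lambda(\Omega))$ for every finite $\lambda$ with $W^{1,p}_0(\Omega)\hookrightarrow L^\lambda(\Omega)$.*

*(c) If $a$ is strictly monotone and $\xi(\cdot,x,t)$ is the cell solution at $(u,\nabla u)$, then*
$$\|\nabla u_\varepsilon-\Phi\circ\pi_\varepsilon\|_{L^\lambda(Q)}\to\|\xi-\Phi\|_{L^\lambda(X)}\qquad(\Phi\in C(X)^n,\ 1\le\lambda<p).$$
*Under (N), this also holds for $\lambda=p$ on compact subintervals of $(0,T)$.*

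Condition (S) is void when $\bar\Psi$ is strictly convex. It cannot be dropped (Section 7).

For time oscillations we need a differentiability condition. Let $\beta_\varepsilon(x,\cdot)$ be the right derivative of $\Psi_\varepsilon(x,\cdot)$.

**(D)** Up to a null set, $\mathbb R$ is a countable union of compact sets $G$ with the following property. There are $\Lambda\ge1$, a nondecreasing $\varrho$ with $\varrho(0+)=0$, and numbers $\mu_\varepsilon(x,k)\in[\Lambda^{-1},\Lambda]$ such that
$$|w-\beta_\varepsilon(x,k)-\mu_\varepsilon(x,k)(r-k)|\le|r-k|\,\varrho(|r-k|)$$
for all $\varepsilon$, a.e. $x$, all $k\in G$, $|r-k|\le1$ and $w\in\partial\Psi_\varepsilon(x,r)$. Both $\Lambda$ and $\varrho$ may depend on $G$.

For example, let $\Psi_\varepsilon=\sum_{i=1}^Nc_{i,\varepsilon}(x)\Psi_i(r)$, where the $c_{i,\varepsilon}\ge0$ are uniformly bounded and their sum is bounded away from zero. By the theorems of Lebesgue and Egorov, (D) holds for arbitrary convex $\Psi_i$ with $\Psi_i''>0$ a.e. This includes multiphase Stefan laws and all power laws.

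**Theorem 2.** *Assume (H1)–(H4), (D), and*
$$J\cdot P\ge c|P|^p,\qquad|J|\le C|P|^{p-1}\qquad\text{for }J\in a_\varepsilon(x,t,r,P).\tag{5}$$
*If $\kappa\in\{0,\infty\}$, assume that the medium is a product. Then $\bar\Psi$ is strictly convex, and the conclusions of Theorem 1 hold with*
$$\mu(y,x,r)=\lim_{d\to0}\frac{\Psi(y,x,r+d)-2\Psi(y,x,r)+\Psi(y,x,r-d)}{d^2}.\tag{6}$$

For $r$ in the exceptional null set of (D), put $\mu=1$. This choice is immaterial, because $\nabla u=q=0$ a.e. where $u$ takes such values.

**Theorem 3.** *Let $Y=\mathbb T^n\times\mathbb T$, $y_0=0$ and $p\ge2$. In Theorem 2, replace (D) by*
$$\Psi_\varepsilon(x,r)=\widetilde\Psi_\varepsilon(x,r)+L\int_0^r1_{\{k>\theta(x/\varepsilon)\}}\,dk,$$
*where $L>0$, $\theta\in C^\infty(\mathbb T^n)$, and $\widetilde\Psi_\varepsilon$ satisfies (H1) and (D), with capacity $\widetilde\mu$. Then the conclusions hold with the measure*
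$$\mu=\widetilde\mu\,dz+\frac{L}{|\nabla\theta|}\,\mathcal H^{n-1}\big|_{\{\theta=r\}}.$$
*The critical values of $\theta$ are added to the exceptional set, and $\mu\phi_h$ is defined by traces.*

### Theorem 1 contains the theorem of [FSV]

The data involve only countably many approximating functions, so we may pass to a separable ergodic subalgebra. Mollification shows that curl-free and divergence-free fields remain so in the original algebra.

The "regular test functions" of [FSV] admit the approximation that defines a profile, even in $L^2$; see the proof of their Theorem 3.2. The variable $t$ is handled by dominated convergence. Their conditions ($\Psi3$) and ($\alpha5$) then give profiles for $\Psi$ and the flux by piecewise linear interpolation in $r$. We subtract $\Psi(\cdot,0)$.

Two conventions implicit in [FSV] are needed. First, the initial datum is a regular test function, so that $w_0(x/\varepsilon,x)$ is meaningful. Second, continuity of $f$ in $r$ is understood in the profile sense. Pointwise continuity is insufficient for their theorem too. Indeed, $f=\cos(z_1r)$ has $\bar f=1_{\{r=0\}}$. The equation $\partial_tu-\Delta u=1_{\{u=0\}}$ has no solution with zero data, since its left side vanishes a.e. on $\{u=0\}$.

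By their condition ($\Psi4$), the functions $\Psi_\varepsilon^*(w^0_\varepsilon)$ are equi-integrable and the corresponding maximizers are bounded in $L^2$. This gives (H4) and (N). Condition (H3) follows from their growth assumptions, and (S) is void.

Finally, if $a=\nabla_\eta\psi$, then Lemma 4 gives, for every curl-free $\xi'$,
$$\langle\psi(\xi')\rangle\ge\langle\psi(\xi)\rangle+q\cdot(\langle\xi'\rangle-\nabla u).$$
This is their relation $q\in\partial\psi_0(\nabla u)$, where
$$\psi_0(\eta)=\inf\{\langle\psi(\xi')\rangle:\operatorname{curl}_z\xi'=0,\ \langle\xi'\rangle=\eta\}.\tag{7}$$

## 3. Preliminaries

### Young measures

We use two-scale Young measures [E, AFS] in the following form. Let $V_\varepsilon$ be bounded in $L^1(Q;\mathbb R^N)$, with first component $u_\varepsilon$. By Prokhorov's theorem and (3), the images of Lebesgue measure under $(\pi_\varepsilon,V_\varepsilon)$ converge narrowly, along a subsequence, to a measure $\nu_\omega(dV)\,d\omega$ on $X\times\mathbb R^N$.

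If $g_\varepsilon$ has profile $g$, we may append $g_\varepsilon(x,t,u_\varepsilon)$ to $V_\varepsilon$, and $g(\omega,r)$ to the limit variable. Indeed, both are approximated in measure by the continuous function $\Phi$ in the definition of a profile.

The usual properties of convergence in distribution apply. Closed constraints pass to the limit. Integrals of a.e. continuous functions converge under equi-integrability, and are lower semicontinuous when the negative parts are equi-integrable.

An equi-integrable sequence $V_\varepsilon$ *two-scale converges* to $V$, written $V_\varepsilon\rightsquigarrow V$, if $\int_QV_\varepsilon\,\Phi\circ\pi_\varepsilon\to\int_XV\Phi$ for all $\Phi\in C(X)$. This holds along the above subsequence, with $V$ the barycenter of $\nu$. Integration by parts, a change of variables, and approximation give, respectively:

* If $\varepsilon\nabla V_\varepsilon\rightsquigarrow V'$, then $\nabla_zV=V'$ for a.e. $(x,t)$. The same holds for the curl.
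* After extension by zero, $V_\varepsilon(x,t+h\tau)\rightsquigarrow\mathsf S_hV$.
* If $g_\varepsilon(x,t)$ is uniformly bounded with profile $g$, then $g_\varepsilon V_\varepsilon\rightsquigarrow gV$.

### Three lemmas

**Lemma 4.** *Every admissible pair satisfies $\langle\sigma\cdot\xi\rangle=\langle\sigma\rangle\cdot\langle\xi\rangle$.*

*Proof.* Let $\Gamma_t$ be convolution with the heat kernel along the spatial action. Since $\xi$ is curl-free, $\partial_t\Gamma_t\xi=\nabla_z\operatorname{div}_z\Gamma_t\xi$. If $\operatorname{div}_z\sigma=0$, then $\langle\sigma\cdot\Gamma_t\xi\rangle$ is therefore constant. The mean ergodic theorem gives $\langle\sigma\cdot\xi\rangle=\langle\sigma\cdot E_z\xi\rangle$. This settles the static case and $\kappa=0$.

If $\operatorname{div}_zE_s\sigma=0$, the same identity for $(E_s\xi,E_s\sigma)$ gives
$$\langle\sigma\cdot E_s\xi\rangle=\langle\sigma\rangle\cdot\langle\xi\rangle.\tag{8}$$
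This settles $\kappa=\infty$.

Now assume (4) and apply $E_s$ to it. The first equation shows that $E_s\phi_h$ is constant. The mean of the second shows that this constant is zero. Thus $\operatorname{div}_zE_s\sigma=0$, and (8) holds.

Put $R(j)=\langle\sigma\cdot\mathsf S_j\xi\rangle$, a continuous function of $j\in\mathbb R$. Testing the second equation of (4) with $\mathsf S_j\phi_h$ gives
$$\int_0^h\big(R(j+s)-R(j-s)\big)\,ds=-\kappa\langle\mu\,\phi_h\,\mathsf S_j\phi_h\rangle.$$
In Theorem 3 this test is justified by the trace theorem, since $\phi_h\in L^2(\mathbb T;H^1(\mathbb T^n))$.

The right side is even in $j$. Hence $R_+(j)=R(j)+R(-j)$ satisfies $\int_0^h(R_+(j+s)-R_+(j-s))\,ds=0$ for all $j$ and all rational $h>0$. So $R_+$ is constant. Averaging over $j$ gives $R(0)=\langle\sigma\cdot E_s\xi\rangle$, and (8) finishes the proof. ∎

**Lemma 5** (Minty's argument). *Let $a$ be maximal monotone with domain $\mathbb R^n$, and let $\alpha^\eta\in a(\eta)$. If $(J-\alpha^\eta)\cdot(P-\eta)\ge0$ for all $\eta\in\mathbb Q^n$, then $J\in a(P)$.*

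*Proof.* Given a unit vector $e$, choose rational $\eta_j\to P$ with $(\eta_j-P)/|\eta_j-P|\to e$. The map $a$ is locally bounded with closed graph, so a subsequence of $\alpha^{\eta_j}$ tends to some $J'\in a(P)$. Then $J\cdot e\le J'\cdot e$. Since $a(P)$ is closed and convex, it contains $J$. ∎

The next lemma is a version of the chain rule of Alt and Luckhaus [AL]. We write $(\cdot,\cdot)$ for the pairing of $W^{-1,p'}$ with $W_0^{1,p}$.

**Lemma 6.** *Let $w\in L^1(Q)$ satisfy $w(t)=w^0+\int_0^t\partial_tw$, with $w^0\in L^1(\Omega)$ and $\partial_tw\in L^{p'}(0,T;W^{-1,p'})$. Let $b(x,\cdot)$ be convex, with $B=b(x,w)\in L^1(Q)$ and $b(x,w^0)\in L^1(\Omega)$. Suppose that $v\in L^\infty(Q)\cap L^p(0,T;W_0^{1,p})$ and $v\in\partial b(x,w)$ a.e. Then*
$$-\int_QB\,\partial_t\varphi=\int_0^T(\partial_tw,v\varphi)\qquad\text{for }\varphi\in C_c^\infty(\mathbb R^n\times(0,T)),\tag{9}$$
$$\int_\Omega B(t)\le\int_\Omega b(x,w^0)+\int_0^t(\partial_tw,v)\qquad\text{for a.e. }t.\tag{10}$$

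*Proof.* The pairing of $L^1\cap W^{-1,p'}$ with $L^\infty\cap W_0^{1,p}$ is the integral of the product, by uniformly bounded smooth approximation.

We have $B(t+h)-B(t)\ge v(t)(w(t+h)-w(t))$. Multiply by $\varphi\ge0$, integrate, and divide by $h$. The limits $h\downarrow0$ and $h\uparrow0$ give (9). A general $\varphi$ is a difference of nonnegative ones.

For (10), set $w=w^0$ for $t<0$. Integrate $B(s)-B(s-h)\le v(s)(w(s)-w(s-h))$ over $\Omega\times(0,t)$, divide by $h$, and let $h\downarrow0$. ∎

## 4. Estimates and the storage law

This section uses only (H1)–(H4), except where (N) is mentioned.

### Estimates

Let $\zeta$ be bounded, Lipschitz and nondecreasing, with $\zeta(0)=0$. Set
$$b_\zeta(x,w)=\sup_r\int_0^r\zeta'(k)\big(w-\beta_\varepsilon(x,k)\big)\,dk.$$
This function is convex in $w$, and $0\le b_\zeta\le\|\zeta\|_\infty|w-\beta_\varepsilon(x,0)|$. If $w\in\partial\Psi_\varepsilon(x,r)$, the supremum is attained at $r$, so $\zeta(r)\in\partial b_\zeta(x,w)$. For each $w$, a single maximizer in $[-\infty,\infty]$ works for all $\zeta$, so $b_\zeta$ is additive in $\zeta$. Also $b_{T_M}=\Psi^*_{\varepsilon,M}$.

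By (10),
$$\int_\Omega b_\zeta(w_\varepsilon(t))+\int_0^t\!\!\int_\Omega q_\varepsilon\cdot\nabla\zeta(u_\varepsilon)\le\int_\Omega b_\zeta(w_\varepsilon^0)+\int_0^t\!\!\int_\Omega F_\varepsilon\,\zeta(u_\varepsilon).\tag{11}$$
Take $\zeta=T_M$ and let $M\to\infty$. Since $\gamma+1<p$, the inequalities of Poincaré and Young give
$$\|\nabla u_\varepsilon\|_{p}+\|q_\varepsilon\|_{p'}+\|F_\varepsilon\|_{p'}+\operatorname*{ess\,sup}_t\int_\Omega\Psi_\varepsilon^*(w_\varepsilon(t))\le C.$$
By (H3), $|F_\varepsilon|^{p'}$ and $F_\varepsilon u_\varepsilon$ are equi-integrable. So is $w_\varepsilon$, because for every $M$,
$$M|w_\varepsilon|\le\Psi^*_\varepsilon(w_\varepsilon)+\max_\pm\Psi_\varepsilon(\pm M).$$

If (N) holds, take $\zeta=T_{M'}-T_M$ in (11) and let $M'\to\infty$. Equi-integrability of $F_\varepsilon u_\varepsilon$ and $g_\varepsilon^{p'}$ yields
$$\lim_{M\to\infty}\sup_\varepsilon\|\nabla(u_\varepsilon-T_Mu_\varepsilon)\|_{p}=0.\tag{12}$$

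Pass to a subsequence along which $u_\varepsilon,w_\varepsilon,q_\varepsilon,F_\varepsilon$ converge weakly to $u,w,q,F$. Then $w(t)=w^0+\int_0^t(\operatorname{div}q+F)$.

We may also assume that $(u_\varepsilon,\nabla u_\varepsilon,q_\varepsilon)$ generates a Young measure $\nu_\omega(dr,dP,dJ)$. Let $\xi$ and $\sigma$ be the barycenters of $P$ and $J$. Then
$$\langle\xi\rangle=\nabla u,\qquad\langle\sigma\rangle=q,\qquad\operatorname{curl}_z\xi=0.$$
Let $\bar\nu_{x,t}$ be the mean over $Y$ of the $r$-marginal of $\nu$.

### The storage law

Fix $M$, and put $v_\varepsilon=T_Mu_\varepsilon$. Its weak limit is $v_M=\int T_Mr\,d\bar\nu$.

**Lemma 7.** *For a.e. $(x,t)$, the measure $\bar\nu_{x,t}$ is carried by the interval $I(x,t)=\{r:w(x,t)\in\partial\bar\Psi(x,r)\}$. In particular, $w\in\partial\bar\Psi(x,u)$. Moreover, for $\varphi\in C_c^\infty(0,T)$,*
$$\int_Q\varphi\,(q_\varepsilon\cdot\nabla v_\varepsilon-F_\varepsilon v_\varepsilon)\to\int_Q\varphi\,(q\cdot\nabla v_M-Fv_M).\tag{13}$$

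*Proof.* First, $w_\varepsilon v_\varepsilon\rightharpoonup wv_M$ in $L^1(Q)$, as in [L, Lemma 5.1]. To see this, let $\psi\in C_c^\infty(Q)$ and let $\rho_\delta$ be an even spatial mollifier. The functions $v_\varepsilon-\rho_\delta*v_\varepsilon$ are bounded by $2M$ and have $L^p$ norm $O(\delta)$. Since $w_\varepsilon$ is equi-integrable, their products with $w_\varepsilon$ tend to zero in $L^1$ as $\delta\to0$, uniformly in $\varepsilon$. For fixed $\delta$, the equation bounds $\rho_\delta*(\psi w_\varepsilon)$ in $W^{1,1}(\mathbb R^{n+1})$, so this sequence converges strongly in $L^1$. Letting $\varepsilon\to0$ and then $\delta\to0$ proves the claim.

Next, for $g\in C^1_c(\mathbb R)$ we have $\varepsilon\nabla g(u_\varepsilon)\to0$. Hence the $r$-marginal of $\nu$ is space-invariant. If $g_1$ is bounded and space-invariant and $g_2$ is integrable and time-invariant, then
$$\langle g_1g_2\rangle=\langle g_1E_zg_2\rangle=\langle g_1\rangle\langle g_2\rangle.$$
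Applying this to piecewise linear interpolants of $\Psi$ in $r$ gives
$$\Psi_\varepsilon(x,v_\varepsilon)\rightharpoonup\int\bar\Psi(x,T_Mr)\,d\bar\nu.$$
Therefore
$$\Psi^*_{\varepsilon,M}(w_\varepsilon)=w_\varepsilon v_\varepsilon-\Psi_\varepsilon(v_\varepsilon)\rightharpoonup B:=\int\big(w\,T_Mr-\bar\Psi(T_Mr)\big)\,d\bar\nu\le\bar\Psi^*_M(w).$$
On the other hand, passing to the limit in $\Psi^*_{\varepsilon,M}(w_\varepsilon)\ge kw_\varepsilon-\Psi_\varepsilon(k)$ for rational $|k|\le M$ gives $B\ge\bar\Psi^*_M(w)$.

So equality holds. For $\bar\nu$-a.e. $r$, the number $T_Mr$ maximizes $k\mapsto wk-\bar\Psi(k)$ on $[-M,M]$. Letting $M\to\infty$ through the integers proves the first assertion.

By concavity $v_M$ is also a maximizer, so $v_M\in\partial\bar\Psi_M^*(w)$. By (9), the two sides of (13) are $\int_Q\varphi'\,\Psi^*_{\varepsilon,M}(w_\varepsilon)$ and $\int_Q\varphi'B$. ∎

The function $\bar\Psi(x,\cdot)$ is affine on $I(x,t)$. Thus, if $\bar\Psi$ is strictly convex, then $\bar\nu=\delta_u$ and $u_\varepsilon\to u$ in $L^1(Q)$.

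## 5. The two-scale limit is admissible

**Proposition 8.** *Under the hypotheses of any of the three theorems, $(\xi,\sigma)(\cdot,x,t)$ is admissible for a.e. $(x,t)$, with the capacity evaluated at $r=u(x,t)$.*

In a static or product medium, test (1) with $\varepsilon\varphi(x,t)\psi(y_0+(x/\varepsilon,0))$, where $\varphi\in C_c^\infty(Q)$ and $\psi\in C^1_z(Y)$ is time-invariant. The limit is $\operatorname{div}_zE_s\sigma=0$. This proves the proposition for Theorem 1.

Steps 1–4 below treat Theorem 2, and Step 5 treats Theorem 3.

### Step 1. The capacity

Fix a set $G$ from (D). Let $\mu_\varepsilon^d$ and $\mu^d$ be the second difference quotients of $\Psi_\varepsilon$ and $\Psi$, as in (6). For $k,k'\in G$ with $|k-k'|\le1$, and $0<d\le1$, condition (D) gives
$$|\mu^d_\varepsilon(x,k)-\mu_\varepsilon(x,k)|\le\varrho(d),\qquad|\mu_\varepsilon(x,k)-\mu_\varepsilon(x,k')|\le2\varrho(|k-k'|).\tag{14}$$
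The family $\mu_\varepsilon^d$ has profile $\mu^d$, and uniform bounds pass to profiles. Hence the limit (6) exists uniformly on $G$ and lies in $[\Lambda^{-1},\Lambda]$.

By (14) and Lusin's theorem, $1_G(u)\mu_\varepsilon(x,u)$ has profile $1_G(u)\mu(y,x,u)$.

The union of the sets $G$ is dense, so $\bar\Psi(x,\cdot)$ is strictly convex. By Lemma 7, $u_\varepsilon\to u$ in $L^1(Q)$. For fixed $h$, it follows that $u_\varepsilon(x,t+h\tau)\to u$ in $L^1$ as well.

### Step 2. Localization in temperature

For an open set $O\subset\mathbb R$ of finite measure, use $\zeta(r)=\int_0^r1_O$ in (11). By (5),
$$\int_{\{u_\varepsilon\in O\}}\big(|\nabla u_\varepsilon|^p+|q_\varepsilon|^{p'}\big)\le C|O|.\tag{15}$$
Estimates of this type are standard in the theory of $L^1$ data [BG].

Cover the exceptional null set $\mathcal N$ of (D) by an open set $O$ of small measure. The set $\{u\in\mathcal N,\ u_\varepsilon\notin O\}$ has measure tending to zero. By (15), $\xi=\sigma=0$ on $\{u\in\mathcal N\}$, and this pair is admissible. It remains to work on $\{u\in G\}$.

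Put
$$\ell=\sqrt\tau,\qquad\chi(k)=\big(1-\ell^{-1}\operatorname{dist}(k,G)\big)^+,\qquad Z(r)=\int_0^r\chi.$$
The open sets $O_d=\{0<\operatorname{dist}(\cdot,G)<d\}$ satisfy $|O_d|\to0$ as $d\to0$. We claim that
$$\nabla Z(u_\varepsilon)\rightsquigarrow1_G(u)\,\xi,\qquad\chi(u_\varepsilon)q_\varepsilon\rightsquigarrow1_G(u)\,\sigma.\tag{16}$$
Fix $d>0$. Outside a set of measure tending to zero, $\chi(u_\varepsilon)=0$ where $u\notin G$, and $u_\varepsilon\in G\cup O_d$ where $u\in G$. Outside that set, $\chi(u_\varepsilon)\ne1_G(u)$ therefore forces $u_\varepsilon\in O_d$. Now use (15) and let $d\to0$.

Define $W=\chi(r)w-\int_0^r\chi'\beta_\varepsilon\,dk$ at points $(r,w)$ of the graph of $\partial\Psi_\varepsilon(x,\cdot)$. Let $W_\varepsilon$ be its value at $(u_\varepsilon,w_\varepsilon)$. The function $\chi-\chi(0)$ is a difference of two functions $\zeta$ as in Section 4. So (9) gives
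$$\partial_tW_\varepsilon=\operatorname{div}\big(\chi(u_\varepsilon)q_\varepsilon\big)+R_\varepsilon,\qquad R_\varepsilon=\chi(u_\varepsilon)F_\varepsilon-q_\varepsilon\cdot\nabla\chi(u_\varepsilon).\tag{17}$$
The gradient $\nabla\chi(u_\varepsilon)$ vanishes a.e. outside $\{u_\varepsilon\in O_\ell\}$. If $\kappa<\infty$, (15) therefore yields
$$\varepsilon\|R_\varepsilon\|_1\le C\varepsilon+C(\varepsilon/\ell)|O_\ell|\to0.\tag{18}$$

### Step 3. Linearization of increments

Let $[\,\cdot\,]$ denote the increment between two points $(r,w)$ and $(r',w')$ of the graph. We claim that, for small $\ell$, there is $\hat\mu\in[\Lambda^{-1},\Lambda]$ with
$$\big|[W]-\hat\mu[Z]\big|\le C\varrho(2\ell)\big(\ell+|[Z]|\big).\tag{19}$$
If $[Z]\ne0$, then $\hat\mu$ is a convex combination of values $\mu_\varepsilon(x,k)$, with $k\in G$ within distance $\ell$ of the segment from $r$ to $r'$.

To prove this, divide the segment into intervals of length $\ell$, the last possibly shorter. At interior nodes use the value $\beta_\varepsilon$. If $r=r'$, use one degenerate interval. Intervals on which $\chi\equiv0$ contribute nothing.

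For any other interval, choose $k\in G$ within distance $\ell$ of it, and replace the graph by its tangent line at $k$. Since $0\le\chi\le1$ and $|\chi'|\le1/\ell$, this changes the increment of $W$ by at most $6\ell\varrho(2\ell)$. For the tangent line, the increment of $W$ is exactly $\mu_\varepsilon(x,k)$ times that of $Z$.

Let $N$ be the number of these intervals. The integral of $\chi$ over the $2\ell$-neighborhood of each is at least $\ell$, and the neighborhoods overlap at most seven times. Hence $N\ell\le7(|[Z]|+4\ell)$. Summing proves (19).

The increment $[W]$ is the Stieltjes integral of $\chi$ along the graph, so $|[W]|\le|[w]|$. For small $\ell$, (19) then gives
$$|[Z]|\le2\Lambda|[w]|+\ell.\tag{20}$$

### Step 4. Passage to the limit

Fix a rational $h>0$. From now on $[v](x,t)=v(x,t+h\tau)-v(x,t)$, set to zero for $t>T-h\tau$. Choose $M$ with $\operatorname{supp}\chi\subset[-M,M]$ for all small $\ell$. The equation gives
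$$\int_Q[w_\varepsilon][T_Mu_\varepsilon]=\int_0^{T-h\tau}\Big(\int_t^{t+h\tau}\partial_tw_\varepsilon,\ [T_Mu_\varepsilon]\Big)dt\le Ch\tau.$$
By (20) and monotonicity,
$$[Z(u_\varepsilon)]^2\le4\Lambda[w_\varepsilon][T_Mu_\varepsilon]+\ell^2.$$
Thus $\Theta_\varepsilon=[Z(u_\varepsilon)]/\ell$ is bounded in $L^2(Q)$. Along a further subsequence, $\Theta_\varepsilon\rightsquigarrow\Theta\in L^2(X)$. By (16),
$$\ell\,\nabla\Theta_\varepsilon\rightsquigarrow1_G(u)(\mathsf S_h\xi-\xi).$$

If $\kappa=\infty$, then $(\ell/\varepsilon)\Theta_\varepsilon\to0$. Hence $\mathsf S_h\xi=\xi$ on $\{u\in G\}$, which completes this case.

Suppose $\kappa<\infty$. Then
$$\nabla_z\Theta=\sqrt\kappa\,1_G(u)(\mathsf S_h\xi-\xi).\tag{21}$$
We also have
$$\ell^{-1}[W_\varepsilon]-1_G(u)\mu_\varepsilon(x,u)\Theta_\varepsilon\to0\quad\text{in }L^1(Q).\tag{22}$$
Indeed, this expression is bounded in $L^2$ by (19), so it suffices to prove convergence in measure. Both $u_\varepsilon(t)$ and $u_\varepsilon(t+h\tau)$ tend to $u$ in measure. On $\{u\in G\}$, the claim follows from (19) and (14). On $\{u\notin G\}$, both terms vanish outside a set of measure tending to zero.

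Let $\psi$ be a product of a function in $C_c^\infty(Q)$ and a function in $C^1_z(Y)$. Integrate (17) from $t$ to $t+h\tau$, and test with $(\varepsilon/\tau)\,\psi\circ\pi_\varepsilon$. By (16) and (18),
$$\frac\varepsilon\tau\int_Q[W_\varepsilon]\,\psi\circ\pi_\varepsilon\to-\int_X1_G(u)\Big(\int_0^h\mathsf S_s\sigma\,ds\Big)\cdot\nabla_z\psi.\tag{23}$$
By (22) and Step 1, the left side also tends to $\sqrt\kappa\int_X1_G(u)\mu\Theta\psi$.

If $\kappa>0$, this and (21) give (4) on $\{u\in G\}$, with $\phi_h=\Theta/\sqrt\kappa$.

If $\kappa=0$, divide by $h$ and let $h\to0$ to obtain $\operatorname{div}_z\sigma=0$. In this case the medium is a product. Test $\nabla u_\varepsilon$ against $\varphi(x,t)$ times a continuous function on $K'$, and integrate by parts in $x$. Since $u_\varepsilon\to u$ strongly, we get $E_z\xi=\nabla u$.

There are only countably many $G$ and $h$, so the proposition follows for Theorem 2.

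### Step 5. Oscillating melting temperature

Apply Step 1 to $\widetilde\Psi_\varepsilon$. It again follows that $\bar\Psi$ is strictly convex. By Sard's theorem and inner regularity, we may assume that the sets $G$ contain no critical value of $\theta$.

Put $\theta_\varepsilon=\theta(x/\varepsilon)$. Write $w_\varepsilon=\widetilde w_\varepsilon+LH_\varepsilon$ measurably, with $\widetilde w_\varepsilon\in\partial\widetilde\Psi_\varepsilon(u_\varepsilon)$ and $H_\varepsilon$ in the Heaviside graph at $u_\varepsilon-\theta_\varepsilon$.

Step 3 applies to $\widetilde\Psi_\varepsilon$. Since $|[\widetilde w_\varepsilon]|\le|[w_\varepsilon]|$ wherever $[u_\varepsilon]\neq0$, inequality (20) still holds. So do Step 2, the bound on $\Theta_\varepsilon$, the case $\kappa=\infty$, (21) and (23). Moreover,
$$[W_\varepsilon]=[\widetilde W_\varepsilon]+L\chi(\theta_\varepsilon)[H_\varepsilon],$$
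and (22) holds for $\widetilde W_\varepsilon$. It remains to compute the contribution of the last term to (23).

Choose a smooth periodic vector field $e$ with $e\cdot\nabla\theta=1$ near $\theta^{-1}(G)$. Set $V_\varepsilon=Z(\max(u_\varepsilon,\theta_\varepsilon))-Z(\theta_\varepsilon)$. Then
$$\nabla V_\varepsilon=H_\varepsilon\big(\nabla Z(u_\varepsilon)-\nabla Z(\theta_\varepsilon)\big).$$
This also holds a.e. on $\{u_\varepsilon=\theta_\varepsilon\}$, where both sides vanish. For small $\ell$, it follows that
$$\chi(\theta_\varepsilon)H_\varepsilon=\varepsilon\,e(x/\varepsilon)\cdot\big(H_\varepsilon\nabla Z(u_\varepsilon)-\nabla V_\varepsilon\big).$$
Since $|[V_\varepsilon]|\le\ell|\Theta_\varepsilon|$, integration by parts gives
$$\begin{aligned}\frac\varepsilon\tau\int_Q\chi(\theta_\varepsilon)[H_\varepsilon]\,\psi\circ\pi_\varepsilon={}&\frac{\varepsilon^2}\tau\int_Q[H_\varepsilon\nabla Z(u_\varepsilon)]\cdot(\psi e)\circ\pi_\varepsilon\\&+\frac\varepsilon\ell\int_Q\frac{[V_\varepsilon]}\ell\,\operatorname{div}_z(\psi e)\circ\pi_\varepsilon+o(1).\end{aligned}\tag{24}$$

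The set $\{u\in G,\ \theta=u\}$ is null in $X$. Hence
$$\lim_{d\to0}\limsup_\varepsilon\big|\{u\in G,\ |\theta_\varepsilon-u|\le d\}\big|=0.$$
In particular, the indicator of $D_\varepsilon=\{u\in G,\ \theta_\varepsilon<u\}$ has as profile the indicator of $D=\{u\in G,\ \theta<u\}$. Outside a set of measure tending to zero, we also have
$$[H_\varepsilon\nabla Z(u_\varepsilon)]=1_{D_\varepsilon}[\nabla Z(u_\varepsilon)],\qquad[V_\varepsilon]/\ell=1_{D_\varepsilon}\Theta_\varepsilon.$$
By (16), (21) and the divergence theorem, (24) tends to
$$\sqrt\kappa\int_D\operatorname{div}_z(\Theta\psi e)=\sqrt\kappa\int_{\{u\in G\}}\int_{\mathbb T}\int_{\{\theta=u(x,t)\}}\frac{\Theta\psi}{|\nabla\theta|}\,d\mathcal H^{n-1}\,ds\,dx\,dt.$$
After multiplication by $L$, this is the surface term of Theorem 3. The end of Step 4 now applies, and Proposition 8 is proved. ∎

## 6. Proof of Theorems 1–3

In all three theorems, (S) holds and the $r$-marginal of $\nu_{y,x,t}$ equals $\bar\nu_{x,t}$. In Theorem 1 this marginal is space-invariant, hence constant in $y$. In the other two it is $\delta_u$.

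**Part (a).** The inequalities $(q_\varepsilon-\alpha_\varepsilon^\eta(u_\varepsilon))\cdot(\nabla u_\varepsilon-\eta)\ge0$ pass to the Young measure. By Lemma 5, Lemma 7 and (S),
$$J\in a(\omega,r,P)=a(\omega,u,P)\qquad\nu_\omega\text{-a.e.}$$
Define
$$\begin{aligned}\mathcal C_1(\omega)&=\int J\cdot P\,d\nu_\omega-\sigma\cdot\xi=\tfrac12\iint(J-J')\cdot(P-P')\,d\nu_\omega\,d\nu_\omega,\\ \mathcal C_2(x,t)&=Fu-\int\bar f(r)\,r\,d\bar\nu=-\tfrac12\iint(\bar f(r)-\bar f(r'))(r-r')\,d\bar\nu\,d\bar\nu.\end{aligned}$$
Here we used $F=\int\bar f\,d\bar\nu$. Both functions are integrable by the estimates of Section 4. Both are nonnegative, by monotonicity and (S).

Let $0\le\varphi\in C_c^\infty(0,T)$. For all but countably many $M$, the set $\{|r|=M\}$ is null for the limit measure. For these $M$, lower semicontinuity in (13) gives
$$\int_X\varphi\int\big(1_{\{|r|<M\}}J\cdot P-f\,T_Mr\big)\,d\nu\le\int_Q\varphi\,(q\cdot\nabla v_M-Fv_M).$$
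As $M\to\infty$, we have $v_M\rightharpoonup u$ in $L^p(0,T;W_0^{1,p})$. By Proposition 8 and Lemma 4, $q\cdot\nabla u=\langle\sigma\cdot\xi\rangle$. Hence $\int_X\varphi\,(\mathcal C_1+\mathcal C_2)\le0$, so $\mathcal C_1=\mathcal C_2=0$.

Since $\mathcal C_1=0$, for every rational $\eta$ we have
$$(\sigma-\alpha^\eta(\omega,u))\cdot(\xi-\eta)=\int(J-\alpha^\eta(\omega,u))\cdot(P-\eta)\,d\nu_\omega\ge0.$$
By Lemma 5, $\sigma\in a(\omega,u,\xi)$. Thus $q\in A(x,t,u,\nabla u)$.

Since $\mathcal C_2=0$, the function $\bar f$ is constant on the support of $\bar\nu$. It is monotone on $I(x,t)$, so it is constant on the convex hull of that support, which contains $u$. Hence $F=\bar f(x,t,u)$. Together with Lemma 7, this proves (a).

**Part (c).** If $a$ is strictly monotone, $\mathcal C_1=0$ forces the $P$-marginal of $\nu_\omega$ to be $\delta_{\xi(\omega)}$. This proves (c) for $\lambda<p$.

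Under (N), relations (12) and (13) give
$$\int_Q\varphi\,(q_\varepsilon\cdot\nabla u_\varepsilon-F_\varepsilon u_\varepsilon)\to\int_Q\varphi\,(q\cdot\nabla u-Fu)=\int_X\varphi\int(J\cdot P-fr)\,d\nu.$$
The integrands on the left converge in distribution and have equi-integrable negative parts. Their integrals converge to the integral of the limit, so they are equi-integrable. By (H3), so is $\varphi|\nabla u_\varepsilon|^p$. This gives the case $\lambda=p$.

**Part (b).** If $\bar\Psi$ is strictly convex, we already know that $u_\varepsilon\to u$ in $L^1(Q)$.

Otherwise the medium is static and $a$ is strictly monotone. Extend all functions by zero outside $\Omega$. For continuous $\Phi$, we have $\Phi\circ\pi_\varepsilon(\cdot,t)\rightharpoonup\langle\Phi\rangle(\cdot,t)$ for every $t$. By dominated convergence, $\rho_\delta*(\Phi\circ\pi_\varepsilon-\langle\Phi\rangle)\to0$ in $L^1$. Approximating $\xi$ by such $\Phi$ and using (c), we obtain $\nabla\rho_\delta*(u_\varepsilon-u)\to0$ in $L^1$. Poincaré's inequality and the bound $\|u_\varepsilon-\rho_\delta*u_\varepsilon\|_1\le C\delta$ now give $u_\varepsilon\to u$ in $L^1(Q)$.

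In both cases, interpolation gives convergence in $L^\lambda(Q)$ for $\lambda<p$. Also $T_Mu_\varepsilon\to T_Mu$ in $L^\lambda(Q)$ for every finite $\lambda$. Under (N), the remainders $u_\varepsilon-T_Mu_\varepsilon$ are uniformly small in $L^p(0,T;W^{1,p}_0)$ by (12). This proves the endpoint assertion. ∎

## 7. Two hypotheses that cannot be dropped

**Condition (S).** Take $n=1$, $\Psi(r)=((|r|-1)^+)^2$, $a(\eta)=\eta$ and $f(r)=(T_1r)^3$. Let $v$ solve $-v''=v^3$ with $v(0)=1$ and $v'(0)=0$. Let $\Omega$ be the maximal interval around $0$ on which $v>0$. Then
$$u_\varepsilon=v(x)\,1_{\{\sin(t/\varepsilon)>0\}},\qquad w_\varepsilon=0$$
solve (1), but the weak limit $u=v/2$, $w=0$ does not.

**Ergodicity.** For $n\ge2$, formula (7) fails in *every* non-ergodic algebra with mean value.

The Besicovitch space of such an algebra contains a nonconstant invariant function $c$ with $1\le c\le2$. Take $\psi=c|\eta|^2/2$ and $\Psi=r^2/2$. Invariant fields are curl-free, so (7) predicts the conductivity $c_*=\langle1/c\rangle^{-1}$.

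Put $c_\varepsilon=c(x/\varepsilon)$. For $v\in C_c^\infty(\Omega)$, let $u_\varepsilon\in H^1_0(\Omega)$ solve $\operatorname{div}(c_\varepsilon\nabla u_\varepsilon)=c_*\Delta v$. These are stationary solutions of (1), with $f=-c_*\Delta v$ and $w^0_\varepsilon=u_\varepsilon$. If the prediction were correct, then $u_\varepsilon\rightharpoonup v$, and expanding the square would give
$$\int_\Omega c_\varepsilon\big|\nabla u_\varepsilon-c_*c_\varepsilon^{-1}\nabla v\big|^2\to0.$$
Choose $v=x_i$ on a ball $B\Subset\Omega$, for $i=1,2$, and take the curl. We get $\nabla(1/c_\varepsilon)\to0$ in $H^{-1}(B)$. By Nečas' inequality, $1/c_\varepsilon$ converges in $L^2(B)$ to a constant. This contradicts the fact that $1/c$ has positive variance.
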